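\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\LA}{\mathrm{LA}^{\omega}}
\newcommand{\IM}{\equiv^{\mathrm{IM}}_k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title[Polynomial Calculus and Linear-Algebraic Logic]{The Polynomial Calculus over Finite Fields\\ Escapes Linear-Algebraic Logic}
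\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two ways of applying linear algebra to graph isomorphism: the polynomial calculus of bounded degree, and the invertible-map tests, which bound the power of rank logic and of all other extensions of fixed-point logic by linear-algebraic operators over fields. Dawar and Vagnozzi conjectured that the invertible-map tests simulate the polynomial calculus over every field. We show that this is false in \emph{every positive characteristic}. Our main result is that for every prime $p$ and every $k$ there are two graphs which the $k$-pebble invertible-map game does not distinguish, even with all primes available, although the polynomial calculus over $\F_p$ distinguishes them in \emph{degree three}. For vertex-coloured graphs, degree two suffices. We also show that refutability in degree two over $\F_p$ is definable neither in \emph{rank logic} nor in \emph{infinitary linear-algebraic logic}.

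The proof takes the method of homogeneous Cai--F\"urer--Immerman structures, which Gr\"adel, Grohe, Pago and Pakusa developed for coprime characteristic, to the case where the characteristic divides the order of the symmetry group.
\end{abstract}

\maketitle

\section{Introduction}

No polynomial-time algorithm for graph isomorphism is known, but there are several hierarchies of sound polynomial-time tests that become complete in the limit. The best known is the Weisfeiler--Leman hierarchy, and Cai, F\"urer and Immerman~\cite{CFI} proved that none of its levels is complete. Their graphs encode linear equations over $\F_2$, which suggests strengthening the tests by linear algebra. This has been done both in proof complexity and in finite model theory.

In proof complexity, one writes down polynomial equations $\ISO(G,H)$ whose solutions are the isomorphisms from $G$ to $H$, and looks for a refutation of bounded degree in the \emph{polynomial calculus}~\cite{CEI,BG15}. Over a finite field, a truncated Gr\"obner basis computation finds such a refutation in polynomial time. In finite model theory, one uses the \emph{invertible-map tests} of Dawar and Holm~\cite{DH}, which refine a colouring of $k$-tuples by comparing tuples of matrices up to simultaneous similarity. These tests characterise an infinitary logic $\LA$ that has quantifiers for all linear-algebraic operators over finite fields, and that contains rank logic~\cite{DGP}.

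Two cases show how closely these approaches are related. The first is the field of rationals. Gr\"adel, Grohe, Pago and Pakusa~\cite{GGPP} proved that refutability in degree $k$ over $\Q$ can be expressed in counting logic with $O(k)$ variables. As an isomorphism test, the calculus is therefore no stronger than the Weisfeiler--Leman hierarchy. The second is the field $\F_2$, where both approaches distinguish the graphs of Cai, F\"urer and Immerman. Dawar and Vagnozzi~\cite{DV} showed that, in any characteristic, the invertible-map tests simulate two fragments of the polynomial calculus, the Nullstellensatz calculus and the monomial calculus.

This raises the question that we answer here: \emph{do the invertible-map tests simulate the full polynomial calculus of bounded degree over a finite field?} Dawar and Vagnozzi conjectured that they do. The conjecture is plausible, since proof search consists only of linear algebra. It maintains the vector space of polynomials derived so far, and closes it under multiplication by variables. The obstacle to formalising this in rank logic is that the space need not have a definable generating set. We show that no other formalisation works either. For each prime $p$ and each $k$, we construct graphs that pass the $k$-pebble invertible-map test for all primes at once, while $\ISO(G,H)$ has a refutation of degree three over $\F_p$.

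Our starting point is the method of~\cite[Section~5]{GGPP}. It uses Cai--F\"urer--Immerman (CFI) structures that have an Abelian $p$-group of symmetries and are \emph{homogeneous}: short tuples that look alike are related by a symmetry. On such structures, linear algebra in characteristic different from $p$ reduces to information about orbits, because a solvable invariant linear system has a symmetric solution. We keep homogeneity and the Abelian $p$-group. However, we have to deal with characteristic $p$ itself, where symmetric solutions need not exist, and we have to do so on structures that the polynomial calculus can tell apart.

In Section~\ref{sec:designs}, we find a substitute for symmetric solutions. We describe the local isomorphisms between two homogeneous structures by a \emph{twist}. We then prove that multiplying a twist by a large enough power of $p$ yields a twist that carries a \emph{design}, that is, a consistent family of $\F_p$-linear combinations of local isomorphisms (Theorem~\ref{thm:design}). The point is that the power depends only on the local complexity of the group, and not on its size or exponent.

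In Section~\ref{sec:game}, we turn designs into a strategy for the invertible-map game (Theorem~\ref{thm:game}). The result applies to every linear system over $\Z/p^i\Z$ whose homogeneous solutions are generated by $\{0,\pm1\}$-vectors and that has a sufficiently local twist. This generality leaves us free to choose a system that suits the polynomial calculus.

In Section~\ref{sec:layers}, we make that choice. Our system adds up generators of a Reed--Muller code, one layer at a time. The polynomial calculus proves, by induction on the layers and in degree two, that the digits of all partial sums are polynomials of low degree. The last layer violates this invariant (Theorem~\ref{thm:refute}).

Finally, in Section~\ref{sec:applications}, we combine these results. We show that refutability in degree two over $\F_p$ is not definable in $\LA$ (Theorem~\ref{thm:logic}), and we disprove the conjecture of Dawar and Vagnozzi (Theorem~\ref{thm:graphs}).

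\subsection*{Related work}
The closest earlier lower bounds concern the invertible-map tests alone. Dawar, Gr\"adel and Pakusa~\cite{DGP} used the homogeneity theorem of~\cite{GGPP} to show that the tests fail on CFI structures over $\F_p$ if the prime $p$ is withheld. Lichter~\cite{Lichter} showed that the tests for the prime $2$ fail on CFI structures over $\Z/2^i\Z$, and so separated rank logic from polynomial time. Dawar, Gr\"adel and Lichter~\cite{DGL} combined the two arguments to cover all primes. The use of rings of large exponent, and of sums of translations as similarity matrices, is due to Lichter, and our designs play the role of his \emph{blurers}. His construction is tied to base graphs of large degree, girth and connectivity. We replace it by a general gluing argument, and our proofs do not depend on these three lower bounds. None of them provides refutations of bounded degree for the hard instances.

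Degree lower bounds for $\ISO(G,H)$ were proved by Berkholz and Grohe~\cite{BG15,BG17}, and Pago~\cite{Pago} related an extension of the polynomial calculus to Choiceless Polynomial Time. Designs are a standard tool for Nullstellensatz lower bounds~\cite{Buss}. Our layered system is inspired by the induction principle, which separates the polynomial calculus from the Nullstellensatz calculus~\cite{BP}. The gluing lemma in Section~\ref{sec:glue} is an elementary instance of a familiar fact of algebraic geometry: in characteristic $p$, a power of the Frobenius map factors through any finite universal homeomorphism (see~\cite[Section~6]{Kollar}).

\section{Preliminaries}\label{sec:prelim}

All structures are finite and relational, and graphs are simple and undirected. A coloured graph has a colour on each vertex. Throughout the paper, $p$ is a fixed prime.

\subsection{The Polynomial Calculus}
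Let $\cP$ be a set of polynomials over a field, called \emph{axioms}. We always assume that $\cP$ contains $X^2-X$ for each variable $X$. A \emph{derivation} starts from axioms, forms linear combinations of derived polynomials, and multiplies derived polynomials by variables. Its \emph{degree} is the largest degree of a polynomial in it. A \emph{refutation} is a derivation of $1$. A system that has a common zero has no refutation.

For coloured graphs $G,H$, the system $\ISO(G,H)$ of~\cite{BG15} has a variable $X_{vw}$ for all $v\in V(G)$ and $w\in V(H)$. Its axioms are
\[
 \sum_{w}X_{vw}-1\quad(v\in V(G)),\qquad \sum_{v}X_{vw}-1\quad(w\in V(H)),
\]
and $X_{vw}X_{v'w'}$ whenever $\{v\mapsto w,\ v'\mapsto w'\}$ is not a partial isomorphism. The two pairs may coincide. So if $v$ and $w$ differ in colour, then $X_{vw}^2$ is an axiom and $X_{vw}$ is derivable in degree two.

\subsection{Invertible Maps and Linear-Algebraic Logic}
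The \emph{$k$-pebble invertible-map game}~\cite{DH} is played by Spoiler and Duplicator on structures $\fA,\fB$ with universes $A,B$ of equal size, using $k$ pairs of pebbles. For $O\subseteq A^m\times A^m$, let $M_O$ be the $0/1$-matrix with rows and columns indexed by $A^m$ whose nonzero entries are at the positions in $O$. We use the same notation for $B$. A round has three steps.
\begin{enumerate}
\item Spoiler chooses a prime field $\F$ and a number $m\geq1$ with $2m\le k$, and picks up $2m$ pairs of pebbles.
\item Duplicator chooses partitions of $A^m\times A^m$ and of $B^m\times B^m$, a bijection $f$ between their parts, and an invertible matrix $S$ over $\F$ with $SM_OS^{-1}=M_{f(O)}$ for all parts $O$.
\item Spoiler chooses a part $O$ and places the pebbles on a tuple in $O$ and on a tuple in $f(O)$.
\end{enumerate}
Spoiler wins if Duplicator cannot move, or if the pebbled pairs do not form a partial isomorphism. We write $(\fA,\bar a)\IM(\fB,\bar b)$ if Duplicator can play forever when pebbles start on $\bar a$ and $\bar b$, and we omit empty tuples. The usual definition restricts Spoiler to a given set of primes. We allow all primes and also $\Q$, which can only help Spoiler.

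We write $\LA$ for the finite-variable infinitary logic with quantifiers for all linear-algebraic operators over finite fields of all characteristics~\cite{DGP}. It contains rank logic, both in its original form~\cite{DGHL} and with the prime as an input of the rank operator~\cite{GP}. We need only the following property.

\begin{thm}[\cite{DH,DGP}]\label{thm:LA}
For every sentence $\varphi$ of $\LA$ there is a $k$ such that any two structures with $\fA\IM\fB$ agree on $\varphi$.
\end{thm}

\subsection{Group Algebras}
For a finite set $X$, we write $\F_p[X]$ for the space of formal $\F_p$-linear combinations of elements of $X$. Maps between sets are extended linearly. If $\Gamma$ is a finite Abelian group, written additively, then $\F_p[\Gamma]$ is a commutative ring with $[\gamma][\gamma']=[\gamma+\gamma']$. For a power $Q$ of $p$ we have
\begin{equation}\label{eq:frob}
 \Bigl(\sum_\gamma c_\gamma[\gamma]\Bigr)^{Q}=\sum_\gamma c_\gamma[Q\gamma].
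\end{equation}
For a subgroup $\Delta\le\Gamma$, the kernel $I(\Delta)$ of $\F_p[\Gamma]\to\F_p[\Gamma/\Delta]$ is the ideal generated by the elements $[\gamma]-[0]$ with $\gamma\in\Delta$. Hence $I(\Delta+\Delta')=I(\Delta)+I(\Delta')$.

If $q\Gamma=0$, then $\widehat\Gamma=\Hom(\Gamma,\Z/q\Z)$ is the dual group of $\Gamma$. For $W\le\widehat\Gamma$, let $W^\perp\le\Gamma$ be the common kernel of the elements of $W$. By duality, $(W\cap W')^\perp=W^\perp+W'^\perp$, and therefore
\begin{equation}\label{eq:dual}
 I\bigl((W\cap W')^\perp\bigr)=I(W^\perp)+I(W'^\perp).
\end{equation}

We also use the Noether--Deuring theorem~\cite[(29.7)]{CR}: two tuples of square matrices over a field $\F$ that are simultaneously similar over a finite extension of $\F$ are simultaneously similar over $\F$.

\section{Twists and Designs in Characteristic $p$}\label{sec:designs}

This section contains the algebraic core of the lower bound. We first define twists and designs and state the main theorem about them. We then prove a gluing lemma, use it to construct designs, and extend the construction to twists in which some coordinates are fixed.

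Let $q$ be a power of $p$, let $R=\Z/q\Z$, let $E$ be a nonempty finite set, and let $\Gamma$ be a subgroup of $R^E$. For $U\subseteq E$, we write $x|_U$ for the restriction of a vector to $U$, and $\Gamma_U\le R^U$ for the projection of $\Gamma$. If $a\in R^E$ has its support $\supp a$ inside $U$ and $x\in R^U$, then $a\cdot x=\sum_{e\in U}a_ex_e$.

\subsection{Local Twists}
One should think of $\Gamma$ as a group of symmetries shared by two structures, and of the vectors in the next definition as local isomorphisms between them.

\begin{defi}
A \emph{$d$-local twist} of $\Gamma$ is a family $C=(C_U)$, indexed by the sets $U\subseteq E$ with $|U|\le d$, such that $C_U$ is a coset of $\Gamma_U$ in $R^U$, and restriction maps $C_U$ into $C_V$ whenever $V\subseteq U$. For $n\in\Z$, the twist $nC$ is given by $(nC)_U=nc+\Gamma_U$, where $c\in C_U$ is arbitrary.
\end{defi}

The restriction maps are automatically onto, so each element of $C_V$ extends to an element of $C_U$. Moreover, any two elements of $C_U$ differ by the restriction of a \emph{global} symmetry $\gamma\in\Gamma$. This is the form in which we use homogeneity.

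\begin{defi}
Let $C$ be a $d$-local twist and $K\le d$. A \emph{design of degree $K$} for $C$ consists of elements $\mu_U\in\F_p[C_U]$ for $|U|\le K$, such that restriction maps $\mu_U$ to $\mu_V$ whenever $V\subseteq U$, and the coefficients of each $\mu_U$ sum to $1$.
\end{defi}

Over a field of characteristic different from $p$, one could take for $\mu_U$ the uniform average over $C_U$, which is the symmetric choice. Over $\F_p$ a design need not exist. We show that it does exist for a multiple of the twist.

For $\bar e=(e_1,\dots,e_j)\in E^j$, let $\Gamma_{\bar e}=\{(\gamma_{e_1},\dots,\gamma_{e_j}):\gamma\in\Gamma\}$. Let $\beta_\Gamma(j)$ be the number of distinct subgroups of $R^j$ that arise in this way. If $\Gamma$ is generated by $\{0,\pm1\}$-vectors, then each $\Gamma_{\bar e}$ is generated by a subset of $\{0,\pm1\}^j$, and so
\begin{equation}\label{eq:beta}
 \beta_\Gamma(j)\le 2^{3^j}.
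\end{equation}

\begin{thm}\label{thm:design}
For every $B\ge1$ there is a power $N(B)$ of $p$ with the following property. For all $q$, $E$, $\Gamma$ and $K\ge1$ with $\beta_\Gamma(2K)\le B$, and for every $3K$-local twist $C$ of $\Gamma$, the twist $N(B)\,C$ has a design of degree $K$.
\end{thm}

\subsection{Gluing up to Frobenius}\label{sec:glue}
The Chinese remainder theorem can fail for three or more ideals, even when the residues are pairwise compatible. In characteristic $p$, it holds after raising the residues to a bounded power.

\begin{lem}\label{lem:glue}
Let $I_1,\dots,I_r$ be ideals of a commutative $\F_p$-algebra, and let $f_1,\dots,f_r$ be elements with $f_i-f_j\in I_i+I_j$ for all $i,j$. If $P\ge r$ is a power of $p$, then there is an element $f$ such that $f\equiv f_i^{P^{r-1}}\pmod{I_i}$ for all $i$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $n=P^{r-2}$, and choose $g$ with $g\equiv f_i^n\pmod{I_i}$ for all $i<r$. Then $h=f_r^n-g$ lies in $I_i+I_r$ for all $i<r$. Since $P\ge r-1$,
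\[
 h^P\in\prod_{i<r}(I_i+I_r)\subseteq I_1\cdots I_{r-1}+I_r .
\]
Write $h^P=u+v$ with $u\in I_1\cdots I_{r-1}$ and $v\in I_r$, and put $f=g^P+u$. For $i<r$ we have $f\equiv g^P\equiv f_i^{nP}\pmod{I_i}$. Modulo $I_r$ we have $f\equiv g^P+h^P=(g+h)^P=f_r^{nP}$.
\end{proof}

\subsection{Constructing Designs}
We now prove Theorem~\ref{thm:design}. It is not enough to construct $\mu_U$ by induction on $|U|$, because disjoint sets of coordinates may determine the same linear form on $\Gamma$. We therefore work with the groups of linear forms themselves.

For $a\in R^E$, let $\lambda(a)\in\widehat\Gamma$ be the form $\gamma\mapsto a\cdot\gamma$, and put $\Lambda_U=\{\lambda(a):\supp a\subseteq U\}$. Let $\cL$ be the set of all intersections of one or more groups $\Lambda_U$ with $|U|\le K$. Its least element is $\Lambda_\emptyset=\{0\}$. Put $J=2^{B+1}$.

\begin{lem}\label{lem:count}
Each $W\in\cL$ contains at most $J$ members of $\cL$.
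\end{lem}

\begin{proof}
We may assume that $W=\Lambda_U$ with $1\le|U|\le K$. Fix a tuple $\bar e\in E^K$ that lists $U$, possibly with repetitions, and let $\bar e'\in E^K$ list another nonempty set $U'$. The form $\gamma\mapsto\sum_i a_i\gamma_{e_i}$ lies in $\Lambda_{U'}$ exactly if there is an $a'\in R^K$ such that $(a,-a')$ is orthogonal to $\Gamma_{\bar e\bar e'}$. Thus $\Lambda_U\cap\Lambda_{U'}$ is determined by $\Gamma_{\bar e\bar e'}$. Including the case $U'=\emptyset$, there are at most $B+1$ groups of the form $\Lambda_U\cap\Lambda_{U'}$. Every member of $\cL$ inside $\Lambda_U$ is an intersection of some of them.
\end{proof}

Next we transfer the twist to $\cL$. For $W\in\cL$, let
\[
 A(W)=\{a\in R^E: |\supp a|\le K,\ \lambda(a)\in W\}.
\]
Note that $\lambda$ maps $A(W)$ onto $W$. Choose $U$ with $|U|\le K$ and $W\subseteq\Lambda_U$, and let $n\in\Z$. Each $x\in(nC)_U$ defines a function $\xi_x\colon A(W)\to R$ by
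\[
 \xi_x(a)=a\cdot x',\qquad\text{where $x'\in(nC)_{U\cup\supp a}$ extends $x$.}
\]
Two such extensions differ by the restriction of some $\gamma\in\Gamma$ that vanishes on $U$. We have $a\cdot\gamma=0$ because $\lambda(a)\in\Lambda_U$, so $\xi_x$ is well defined. Put $X_n(W)=\{\xi_x:x\in(nC)_U\}$.

\begin{lem}\label{lem:points}
The set $X_n(W)$ does not depend on the choice of $U$, and the following hold.
\begin{enumerate}
\item The group $\Gamma$ acts transitively on $X_n(W)$ by $(\xi+\gamma)(a)=\xi(a)+a\cdot\gamma$, with stabiliser $W^\perp$.
\item If $W'\subseteq W$ are in $\cL$, then restriction of functions is a $\Gamma$-equivariant map $X_n(W)\to X_n(W')$.
\item For $Q\in\Z$, multiplication by $Q$ maps $X_n(W)$ to $X_{Qn}(W)$ and commutes with restriction. Moreover, $Q(\xi+\gamma)=Q\xi+Q\gamma$.
\item For $|U|\le K$, the map $x\mapsto\xi_x$ is a bijection $(nC)_U\to X_n(\Lambda_U)$. These bijections commute with restriction to subsets of $U$.
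\end{enumerate}
\end{lem}

\begin{proof}
Suppose that also $W\subseteq\Lambda_{U'}$ with $|U'|\le K$. Extend $x\in(nC)_U$ to $y\in(nC)_{U\cup U'}$. Given $a\in A(W)$, extend $y$ further to $y'$ on $U\cup U'\cup\supp a$, which is possible because $C$ is $3K$-local. Both $\xi_x(a)$ and $\xi_{y|_{U'}}(a)$ equal $a\cdot y'$. Hence $\xi_x=\xi_{y|_{U'}}$, and independence of $U$ follows by symmetry.

Claim (1) holds because $(nC)_U$ is a coset of $\Gamma_U$ and $\lambda(A(W))=W$. For (2) and (3), compute all sets involved from the same $U$. For (4), the map is onto by definition, and it is injective because the values of $\xi_x$ on the unit vectors of $U$ are the entries of $x$. Compatibility with restriction follows from the definition of $\xi_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let $P$ be the least power of $p$ with $P\ge J$, and put $Q=P^J$ and $N(B)=Q^J$. For $W\in\cL$, let $h(W)$ be the number of members of $\cL$ properly contained in $W$. Then $h$ is strictly monotone, and $h(W)<J$ by Lemma~\ref{lem:count}.

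By induction on $j$, we construct elements $\nu_W\in\F_p[X_{Q^j}(W)]$ for all $W$ with $h(W)\le j$, which are compatible under restriction and have coefficient sum $1$. For $j=0$, the only group is $W=\{0\}$, and we take the unique element of $X_1(\{0\})$.

Suppose that the $\nu_W$ are given for $j$, and put $n=Q^j$. If $h(W)\le j$, let $\nu'_W\in\F_p[X_{Qn}(W)]$ be the image of $\nu_W$ under $\xi\mapsto Q\xi$. These elements are again compatible. Now let $h(W)=j+1$, and let $W_1,\dots,W_r$ be the members of $\cL$ properly contained in $W$, so that $1\le r<J$. Fix $\xi\in X_n(W)$. For $W'\subseteq W$ in $\cL$, define linear maps
\begin{align*}
 \pi_{W'}&\colon\F_p[\Gamma]\to\F_p[X_n(W')],&[\gamma]&\mapsto(\xi+\gamma)|_{A(W')},\\
 \pi'_{W'}&\colon\F_p[\Gamma]\to\F_p[X_{Qn}(W')],&[\gamma]&\mapsto(Q\xi+\gamma)|_{A(W')}.
\end{align*}
By Lemma~\ref{lem:points}, both are onto and have kernel $I(W'^\perp)$.

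Choose $f_i$ with $\pi_{W_i}(f_i)=\nu_{W_i}$, and put $I_i=I(W_i^\perp)$. For any $i,i'$, the map $\pi_{W_i\cap W_{i'}}$ sends both $f_i$ and $f_{i'}$ to $\nu_{W_i\cap W_{i'}}$. By~\eqref{eq:dual}, we get $f_i-f_{i'}\in I_i+I_{i'}$. Lemma~\ref{lem:glue}, followed by raising to a further power of $p$, gives an $f$ with $f\equiv f_i^Q\pmod{I_i}$ for all $i$. Put $\nu'_W=\pi'_W(f)$. Its restriction to $W_i$ is
\[
 \pi'_{W_i}(f)=\pi'_{W_i}(f_i^Q)=\nu'_{W_i},
\]
where the last equality uses~\eqref{eq:frob} and Lemma~\ref{lem:points}(3). In particular, its coefficients sum to $1$. Distinct groups with $h(W)=j+1$ are incomparable, so there is nothing else to check, and the induction step is complete.

For $j=J$, all of $\cL$ is covered. By Lemma~\ref{lem:points}(4), the elements $\nu_{\Lambda_U}$ form a design for $N(B)\,C$.
\end{proof}

\subsection{Fixing Coordinates}
In the game, some coordinates are fixed by pebbles. Let $D$ be a $4K$-local twist of $\Gamma$, let $|U_0|\le K$, and let $t\in D_{U_0}$. Put
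\[
 \Gamma^0=\{\gamma\in\Gamma:\gamma|_{U_0}=0\},\qquad
 D^t_U=\{y|_U: y\in D_{U\cup U_0},\ y|_{U_0}=t\}\quad(|U|\le3K).
\]
The extensions $y$ of $t$ form a coset of $\Gamma^0_{U\cup U_0}$. Hence $D^t$ is a $3K$-local twist of $\Gamma^0$.

\begin{cor}\label{cor:pinned}
Let $\Gamma$ be generated by $\{0,\pm1\}$-vectors, let $C$ be a $4K$-local twist of $\Gamma$, and let $D=NC$ with $N=N(2^{3^{3K}})$. Then $D^t$ has a design of degree $K$, for every $U_0$ with $|U_0|\le K$ and every $t\in D_{U_0}$.
\end{cor}

\begin{proof}
Let $\bar e_0$ list $U_0$. Since $\Gamma^0_{\bar e}$ is determined by $\Gamma_{\bar e_0\bar e}$, inequality~\eqref{eq:beta} gives $\beta_{\Gamma^0}(2K)\le2^{3^{3K}}$. Choose $c\in C_{U_0}$. By Theorem~\ref{thm:design}, the twist $N(C^c)$ of $\Gamma^0$ has a design of degree $K$. Choose $\gamma\in\Gamma$ with $\gamma|_{U_0}=t-Nc$. If $y\in C_{U\cup U_0}$ extends $c$, then $Ny+\gamma|_{U\cup U_0}$ lies in $D_{U\cup U_0}$ and extends $t$. So $D^t_U=(N(C^c))_U+\gamma|_U$, and we can translate the design by $\gamma$.
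\end{proof}

\section{Invertible-Map Equivalence of Twisted Structures}\label{sec:game}

We now show that two structures which differ by a sufficiently divisible twist are equivalent in the invertible-map game. Duplicator always partitions tuples into orbits. Only the similarity matrix depends on the field, and we treat characteristic $p$ and the other characteristics in turn.

\subsection{Twisted Structures}
A \emph{supported set} is a finite set $\Omega$ with an action $(\omega,g)\mapsto\omega+g$ of $R^E$, in which each orbit is assigned a \emph{support}. The support is a set of at most three elements of $E$, and every $g$ that vanishes on it must fix the orbit pointwise. The support $\supp\bar\omega$ of a tuple is the union of the supports of the orbits of its entries. Let $\Omega_U$ be the set of elements with support inside $U$. We let $x\in R^U$ act through its extension by zeros.

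\begin{defi}
Let $D$ be a $d$-local twist, and let $\fA,\fB$ be structures whose common universe is a supported set $\Omega$. We say that $(\fA,\fB)$ is \emph{$D$-twisted} if, for all $|U|\le d$ and $x\in D_U$, the map $\omega\mapsto\omega+x$ is an isomorphism between the substructures of $\fA$ and $\fB$ induced on $\Omega_U$.
\end{defi}

For $k\ge2$, put $N_k=N(2^{3^{9k}})$. This power of $p$ depends only on $p$ and $k$.

\begin{thm}\label{thm:game}
Let $q$ be any power of $p$, let $\Gamma\le R^E$ be generated by $\{0,\pm1\}$-vectors, and let $C$ be a $12k$-local twist of $\Gamma$. If $(\fA,\fB)$ is $N_kC$-twisted, then $\fA\IM\fB$. Moreover, $(\fA,\omega)\IM(\fB,\omega)$ for every element $\omega$ with empty support.
\end{thm}

\subsection{Duplicator's Partitions}
Put $K=3k$ and $D=N_kC$. Duplicator maintains the following condition on the pebbled tuples $\bar a$ and $\bar b$:
\begin{equation}\label{eq:inv}
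 \bar b=\bar a+t\quad\text{for some }t\in D_{\supp\bar a}.
\end{equation}
It holds in the initial positions of the theorem. It also implies that the pebbled pairs form a partial isomorphism.

Suppose that Spoiler picks up $2m$ pairs of pebbles. Let $U_0$ be the support of the remaining tuple in $\fA$, and restrict $t$ to $U_0$. We use the group $\Gamma^0$ and the twist $D^t$ defined before Corollary~\ref{cor:pinned}.

On both sides, Duplicator partitions $\Omega^m\times\Omega^m$ into $\Gamma^0$-orbits. All tuples in such an orbit $O$ have the same support $U$, and $|U|\le6m\le K$. Define
\[
 f(O)=O+x\qquad(x\in D^t_U).
\]
This is a $\Gamma^0$-orbit with support $U$, and it does not depend on $x$, since $D^t_U$ is a coset of $\Gamma^0_U$. The map $f$ is a bijection, with inverse $O\mapsto O-x$.

Every tuple in $f(O)$ is obtained from every tuple in $O$ by adding some $x\in D^t_U$. By definition, $x$ and $t$ have a common extension in $D_{U\cup U_0}$. So~\eqref{eq:inv} holds again after Spoiler's move. It remains to find the matrix $S$.

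For $g\in R^E$, let $T_g$ be the permutation matrix that sends the basis vector of $\bar u\in\Omega^m$ to that of $\bar u+g$. These matrices commute with each other, and
\begin{equation}\label{eq:conj}
 T_gM_O=M_{O+g}T_g .
\end{equation}

\subsection{Similarity in Characteristic $p$}

\begin{lem}\label{lem:charp}
There is an invertible matrix $S$ over $\F_p$ with $SM_O=M_{f(O)}S$ for all $O$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:pinned}, the twist $D^t$ has a design $(\mu_U)$ of degree $K$. Write $\mu_U(x)$ for the coefficient of $x$, and put
\[
 S_U=\sum_{x\in D^t_U}\mu_U(x)\,T_x .
\]
The space $\F_p^{\Omega^m}$ is the direct sum of the subspaces $\F_p^\Theta$, where $\Theta$ ranges over the $R^E$-orbits on $\Omega^m$. Each $T_g$ preserves these subspaces. If $\Theta$ has support $V$, let $S$ act on $\F_p^\Theta$ as $S_V$. Since the design is compatible under restriction, $S$ agrees on $\F_p^\Theta$ with $S_U$ for every $U\supseteq V$ with $|U|\le K$.

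The matrix $S$ is invertible, because $S_V^q=\sum_x\mu_V(x)T_{qx}$ is the identity. Now let $O\subseteq\Theta\times\Theta'$ have support $U$. Then $f(O)\subseteq\Theta\times\Theta'$ as well, and $S$ agrees with $S_U$ on $\F_p^\Theta$ and on $\F_p^{\Theta'}$. By~\eqref{eq:conj},
\[
 SM_O=S_UM_O=\sum_{x\in D^t_U}\mu_U(x)\,M_{O+x}T_x=M_{f(O)}S_U=M_{f(O)}S.\qedhere
\]
\end{proof}

\subsection{Similarity in Other Characteristics}
This is the coprime situation of~\cite{GGPP,DGP}, and it needs no design. We give a direct argument with characters, in the spirit of~\cite{BGIP}.

\begin{lem}\label{lem:coprime}
For every field $\F$ of characteristic different from $p$, there is an invertible matrix $S$ over $\F$ with $SM_OS^{-1}=M_{f(O)}$ for all $O$.
\end{lem}

\begin{proof}
By the Noether--Deuring theorem, we may assume that $\F$ contains a primitive $q$-th root of unity $\zeta$. Then $\F^{\Omega^m}=\bigoplus_{a\in R^E}Z_a$, where each $T_g$ acts on $Z_a$ as the scalar $\zeta^{a\cdot g}$. Consider only those $a$ with $Z_a\neq0$. Such an $a$ occurs in some $\F^\Theta$, so $\supp a$ lies in the support of $\Theta$ and has size at most $3m$.

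Write $a\sim a'$ if $(a-a')\cdot\gamma=0$ for all $\gamma\in\Gamma^0$, and let $\hat a$ be a fixed representative of the class of $a$. Define
\[
 \phi(a)=(a-\hat a)\cdot x,\qquad x\in D^t_{\supp a\,\cup\,\supp\hat a}.
\]
The value does not depend on $x$, because $a\sim\hat a$. Let $S$ act on $Z_a$ as the scalar $\zeta^{\phi(a)}$.

Let $O$ have support $U$. We compare the blocks $Z_{a'}\to Z_a$ of $SM_OS^{-1}$ and of $M_{f(O)}$. Both matrices commute with $T_\gamma$ for all $\gamma\in\Gamma^0$, so both blocks vanish unless $a\sim a'$. Suppose that $a\sim a'$. The set $U'=U\cup\supp a\cup\supp a'\cup\supp\hat a$ has size at most $15m\le3K$, so we can choose $y\in D^t_{U'}$. Then $M_{f(O)}=T_yM_OT_y^{-1}$, and its block is that of $M_O$ multiplied by
\[
 \zeta^{(a-a')\cdot y}=\zeta^{\phi(a)-\phi(a')}.
\]
The block of $SM_OS^{-1}$ is that of $M_O$ multiplied by the same scalar.
\end{proof}

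Duplicator thus has a valid move for every field that Spoiler may choose, and Theorem~\ref{thm:game} follows.

\section{A Layered CFI-Construction with Refutations of Degree Two}\label{sec:layers}

We next construct linear systems that meet the assumptions of Theorem~\ref{thm:game} and are easy for the polynomial calculus. Both properties come from the monomials of degree at most $d$ on a Boolean cube of large dimension. One such monomial can imitate the indicator function of a point on any $d$ points of the cube. On the other hand, no linear combination of products of few such monomials equals this indicator function everywhere.

\subsection{The Linear Systems}
Fix $k\ge2$, and put
\[
 d=12k,\qquad N=N_k,\qquad q=pN,\qquad r=Nd+1 .
\]
For $z\in\{0,1\}^r$ and $S\subseteq\{1,\dots,r\}$, let $z^S=\prod_{j\in S}z_j$. Let $\one$ be the all-ones point. Put $\delta(\one)=1$, and $\delta(z)=0$ for $z\ne\one$. Let $s$ be the number of sets $S$ with $|S|\le d$, and put $L=(2d+1)s$. Let $S_1,\dots,S_L$ be the list of these sets, repeated $2d+1$ times.

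The set $E$ consists of unknowns $y_l$ for $1\le l\le L$, and $x_{l,z}$ for $0\le l\le L$ and $z\in\{0,1\}^r$. For $n\in\Z$, the system $\Sigma(n)$ over $R=\Z/q\Z$ has the following equations, for all $z$ and all $1\le l\le L$:
\[
 x_{0,z}=0,\qquad x_{l,z}=x_{l-1,z}+z^{S_l}y_l,\qquad x_{L,z}=n\,\delta(z).
\]
We use the same names $\eps$ for corresponding equations of the different systems. The \emph{scope} $V(\eps)$ is the set of unknowns displayed in $\eps$, including $y_l$ when its coefficient is zero. It has one or three elements. Let $\Gamma\le R^E$ be the solution group of $\Sigma(0)$.

For $l<l'$ with $S_l=S_{l'}=S$, define $\gamma^{l,l'}\in\Gamma$ as follows. It has $y_l=1$, $y_{l'}=-1$, and $x_{h,z}=z^S$ for $l\le h<l'$. All its other entries are zero.

\begin{lem}\label{lem:gen}
The group $\Gamma$ is generated by the $\{0,\pm1\}$-vectors $\gamma^{l,l'}$.
\end{lem}

\begin{proof}
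A solution is determined by its $y$-part, which satisfies $\sum_l y_lz^{S_l}=0$ for all $z$. Evaluate this at the characteristic vectors of the sets $S$ with $|S|\le d$, in order of increasing size. We obtain $\sum_{l:S_l=S}y_l=0$ for each $S$. Every such $y$ is a combination of the $y$-parts of the $\gamma^{l,l'}$.
\end{proof}

\begin{lem}\label{lem:twist}
There is a $d$-local twist $C$ of $\Gamma$ such that, for all $n\in\Z$ and $|U|\le d$, every element of $(nC)_U$ satisfies all equations of $\Sigma(n)$ with scope inside $U$.
\end{lem}

\begin{proof}
For $1\le i\le2d+1$, let \emph{block $i$} consist of the $y_l$ with $(i-1)s<l\le is$ and the $x_{l,z}$ with $(i-1)s\le l\le is$. Call $i$ \emph{free} for $U$ if block $i$ is disjoint from $U$. Each unknown lies in at most two blocks, so some $i$ is free whenever $|U|\le d$.

Let $g_i\in R^E$ have $x_{l,\one}=1$ for $l\ge is$, and all other entries zero. Then $ng_i$ satisfies every equation of $\Sigma(n)$, except possibly the one that expresses $x_{is,\one}$ through the previous layer. We put
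\[
 C_U=g_i|_U+\Gamma_U\qquad\text{for any $i$ that is free for $U$.}
\]

To see that this does not depend on $i$, let $i<j$ both be free. For each $z\ne\one$ such that some $x_{h,z}$ lies in $U$, pick a coordinate at which $z$ is zero. The set $S$ of these coordinates has size at most $d$, and $z^S=\delta(z)$ whenever $x_{h,z}\in U$. Choose $y_l$ in block $i$ and $y_{l'}$ in block $j$ with $S_l=S_{l'}=S$. Neither of them lies in $U$. If $x_{h,z}\in U$, then this unknown is outside both blocks, so $l\le h<l'$ holds exactly if $is\le h<js$. Hence $\gamma^{l,l'}$ and $g_i-g_j$ agree on $U$, as required.

An index that is free for $U$ is free for every subset of $U$, so $C$ is a twist. Finally, if $i$ is free for $U$, then $x_{is,\one}\notin U$. So $ng_i$, and with it $ng_i+\gamma$ for every $\gamma\in\Gamma$, satisfies all equations of $\Sigma(n)$ with scope inside $U$.
\end{proof}

\subsection{The Polynomial Systems}
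We pass from equations to structures in the usual way~\cite{CFI,ABD}, except that we keep the violating assignments. Let
\[
 \Omega=\{(e,\beta):e\in E,\ \beta\in R\}\ \cup\ \{(\eps,\alpha):\eps\text{ an equation},\ \alpha\in R^{V(\eps)}\}.
\]
The group $R^E$ acts by translating the second component. The orbits correspond to the unknowns $e$ and the equations $\eps$, and we give them the supports $\{e\}$ and $V(\eps)$. By Lemma~\ref{lem:twist}, for $x\in(NC)_U$ and $V(\eps)\subseteq U$,
\begin{equation}\label{eq:sat}
 \alpha\text{ satisfies }\eps\text{ in }\Sigma(0)\iff\alpha+x|_{V(\eps)}\text{ satisfies }\eps\text{ in }\Sigma(N).
\end{equation}

The system $\cP(n)$ over $\F_p$ has a variable $Y_\omega$ for each $\omega\in\Omega$. Besides the Boolean axioms, it contains:
\begin{align*}
 &\text{(P1)}&&\textstyle\sum_{\omega\in\Theta}Y_\omega-1&&\text{for each orbit }\Theta\subseteq\Omega,\\
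 &\text{(P2)}&&Y_{\eps,\alpha}Y_{e,\beta}&&\text{if }e\in V(\eps)\text{ and }\beta\ne\alpha_e,\\
 &\text{(P3)}&&Y_{\eps,\alpha}&&\text{if }\alpha\text{ violates }\eps\text{ in }\Sigma(n).
\end{align*}
The system $\cP(0)$ is satisfiable: set $Y_\omega=1$ exactly for the elements $(e,0)$ and $(\eps,0)$.

\subsection{Refutations of Degree Two}

\begin{thm}\label{thm:refute}
The system $\cP(N)$ has a polynomial calculus refutation of degree two over $\F_p$.
\end{thm}

Write $F\approx F'$ if $F-F'$ is derivable from $\cP(N)$ in degree two. If $F\approx F'$ and all of $F,F',F''$ have degree at most one, then $FF''\approx F'F''$. For a function $\varphi\colon R\to\F_p$ and $e\in E$, define the linear polynomial
\[
 \varphi[e]=\sum_{\beta\in R}\varphi(\beta)Y_{e,\beta}.
\]
It stands for the value of $\varphi$ at the unknown $e$. We first show that the calculus can reason about a single equation.

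\begin{lem}\label{lem:local}
Let $e,e'\in V(\eps)$ and $\varphi,\psi\colon R\to\F_p$. With $\alpha$ ranging over the solutions of $\eps$ in $\Sigma(N)$, we have
\[
 1\approx\sum_\alpha Y_{\eps,\alpha},\qquad
 \varphi[e]\approx\sum_\alpha\varphi(\alpha_e)Y_{\eps,\alpha},\qquad
 \varphi[e]\,\psi[e']\approx\sum_\alpha\varphi(\alpha_e)\psi(\alpha_{e'})Y_{\eps,\alpha}.
\]
\end{lem}

\begin{proof}
The first claim follows from (P1) and (P3). By (P2) and then (P1),
\[
 Y_{\eps,\alpha}\,\varphi[e]\approx\varphi(\alpha_e)Y_{\eps,\alpha}\sum_\beta Y_{e,\beta}\approx\varphi(\alpha_e)Y_{\eps,\alpha}.
\]
Multiplying the first claim by $\varphi[e]$ and using this identity gives the second claim. Both sides of the second claim are linear. Multiplying by $\psi[e']$ and using the identity for $\psi$ and $e'$ gives the third.
\end{proof}

Since $q>N$, we have $(1+\tau)^q=1$ in $\F_p[\tau]/(\tau^{N+1})$. We can therefore define functions $b_0,\dots,b_N\colon R\to\F_p$ by
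\[
 (1+\tau)^\beta=\sum_{a=0}^Nb_a(\beta)\tau^a .
\]
They satisfy $b_0=1$ and $b_a(\beta+\beta')=\sum_{c=0}^ab_c(\beta')b_{a-c}(\beta)$. Moreover, $b_N(0)=0$ and $b_N(N)=1$, because $(1+\tau)^N=1+\tau^N$. Apply Lemma~\ref{lem:local} to the three kinds of equations. For $0\le a\le N$ we obtain
\begin{align}
 b_a[x_{0,z}]&\approx b_a(0),\label{eq:start}\\
 b_a[x_{l,z}]&\approx b_a[x_{l-1,z}]+z^{S_l}\sum_{c=1}^ab_c[y_l]\,b_{a-c}[x_{l-1,z}],\label{eq:step}\\
 b_N[x_{L,z}]&\approx\delta(z).\label{eq:end}
\end{align}

For $j\ge0$, let $\cN_j$ be the space of functions $\eta\colon\{0,1\}^r\to\F_p$ with $\sum_z\eta(z)z^S=0$ for all $|S|\le j$. These are the parity checks of the Reed--Muller code of order $j$. The next lemma says that, provably in degree two, $b_a(x_{l,z})$ is a polynomial in $z$ of degree at most $ad$.

\begin{lem}\label{lem:induction}
For all $0\le l\le L$, $0\le a\le N$ and $\eta\in\cN_{ad}$, we have $\sum_z\eta(z)\,b_a[x_{l,z}]\approx0$.
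\end{lem}

\begin{proof}
We use induction on $l$. For $l=0$, the claim follows from~\eqref{eq:start} and $\sum_z\eta(z)=0$. For $l\ge1$, put $\eta'(z)=\eta(z)z^{S_l}$. By~\eqref{eq:step},
\[
 \sum_z\eta(z)\,b_a[x_{l,z}]\approx\sum_z\eta(z)\,b_a[x_{l-1,z}]+\sum_{c=1}^ab_c[y_l]\Bigl(\sum_z\eta'(z)\,b_{a-c}[x_{l-1,z}]\Bigr).
\]
The first sum on the right is derivable by the induction hypothesis. For $1\le c\le a$ we have $\eta'\in\cN_{(a-c)d}$, since $|S_l|\le d$. So each bracket is also derivable by the induction hypothesis. The brackets are linear, and hence their products with $b_c[y_l]$ are derivable in degree two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refute}]
Let $\eta(z)=(-1)^{r-z_1-\dots-z_r}$. If some coordinate lies outside $S$, then flipping that coordinate shows that $\sum_z\eta(z)z^S=0$. Hence $\eta\in\cN_{r-1}=\cN_{Nd}$. By Lemma~\ref{lem:induction} and~\eqref{eq:end},
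\[
 0\approx\sum_z\eta(z)\,b_N[x_{L,z}]\approx\sum_z\eta(z)\delta(z)=1.\qedhere
\]
\end{proof}

\section{Applications to Definability and Graph Isomorphism}\label{sec:applications}

We can now separate the polynomial calculus from linear-algebraic logic, first on polynomial systems and then on graphs. For a given $k$, we keep the notation of Section~\ref{sec:layers}. By Lemmas~\ref{lem:gen} and~\ref{lem:twist}, Theorem~\ref{thm:game} applies to every $NC$-twisted pair of structures.

\subsection{Refutability Is Not Definable}
We encode a system of quadratic polynomials over $\F_p$ as a structure whose elements are variables, monomials, and names of axioms. Its relations record which variables occur in a monomial and with which exponent, and which coefficient a monomial has in an axiom.

\begin{thm}\label{thm:logic}
No sentence of $\LA$ holds in all quadratic systems over $\F_p$ that have a refutation of degree two and fails in all satisfiable ones. In particular, for each $c\ge2$, refutability in degree $c$ over $\F_p$ is definable neither in $\LA$ nor in rank logic.
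\end{thm}

\begin{proof}
Suppose that there is such a sentence, and take $k\ge2$ as in Theorem~\ref{thm:LA}. Give $\cP(n)$ an axiom of type (P3) for \emph{every} pair $(\eps,\alpha)$, namely the zero polynomial if $\alpha$ satisfies $\eps$. Then the encodings of $\cP(0)$ and $\cP(N)$ have the same universe.

The action of $R^E$ on $\Omega$ turns this universe into a supported set. The monomial $1$ and the axioms (P1) have empty support. The monomials and axioms (P2) have support $V(\eps)$. Every other element belongs to a single variable $Y_\omega$ and has the support of $\omega$. The action preserves all relations except the coefficients in (P3). For these,~\eqref{eq:sat} shows that the pair is $NC$-twisted.

By Theorem~\ref{thm:game}, the two encodings agree on the sentence. But $\cP(0)$ is satisfiable, and $\cP(N)$ has a refutation of degree two by Theorem~\ref{thm:refute}.
\end{proof}

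The bound $c\ge2$ is optimal. A refutation of degree one exists exactly if $1$ lies in the span of the axioms of degree at most one, and rank logic can express this.

\subsection{The Polynomial Calculus versus the Invertible-Map Tests}
In our notation, the conjecture reads as follows.

\begin{conj}[\cite{DV}]\label{conj:DV}
For every field $\F$ and every degree $c$, there is a $k$ such that the invertible-map test with $k$ pebbles distinguishes whatever the polynomial calculus over $\F$ distinguishes in degree $c$.
\end{conj}

Dawar and Vagnozzi state it for tuples of vertices in a single graph. We disprove it both in this form and for pairs of graphs. A refutation over $\F_p$ is also one over every extension field, so the next theorem covers all fields of positive characteristic.

\begin{thm}\label{thm:graphs}
For every prime $p$ and every $k\ge2$, the following exist.
\begin{enumerate}
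\item Coloured graphs $G,H$ with $G\IM H$, such that $\ISO(G,H)$ has a refutation of degree two over $\F_p$.
\item Uncoloured graphs $G',H'$ with $G'\IM H'$, such that $\ISO(G',H')$ has a refutation of degree three over $\F_p$.
\item An uncoloured graph $F$ with vertices $u,v$ and $(F,u)\IM(F,v)$, such that $\ISO(F,F)\cup\{X_{uv}-1\}$ has a refutation of degree three over $\F_p$.
\end{enumerate}
\end{thm}

To remove colours we use a standard observation (compare~\cite{BG15}).

\begin{lem}\label{lem:three}
If a first-order formula with three variables holds of $v$ in $G$ but not of $w$ in $H$, then $X_{vw}$ is derivable from $\ISO(G,H)$ in degree three, over any field.
\end{lem}

\begin{proof}
Spoiler wins the ordinary three-pebble game from the position $(v,w)$. For a position $\pi$, viewed as a list of at most three pairs, let $X_\pi$ be the product of the corresponding variables. We show that $X_\pi$ is derivable in degree three for each winning position of Spoiler, by induction on the number of rounds needed.

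If $\pi$ is not a partial isomorphism, then one or two of its pairs witness this, and $X_\pi$ is a multiple of a monomial derivable in degree two. Otherwise, Spoiler keeps a sublist $\pi'$ of at most two pairs and pebbles a vertex, say $v'\in V(G)$, such that every answer $w'$ loses in fewer rounds. All monomials $X_{\pi'}X_{v'w'}$ are then derivable. Multiplying the axiom $\sum_{w'}X_{v'w'}-1$ by $X_{\pi'}$ gives $X_{\pi'}$, and hence $X_\pi$. A move in $H$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
(1) Let $G(n)$ have vertex set $\Omega$, with an edge between $(\eps,\alpha)$ and $(e,\alpha_e)$ for each $e\in V(\eps)$. The vertex $(e,\beta)$ has colour $e$. The vertex $(\eps,\alpha)$ has colour $\eps$ if $\alpha$ satisfies $\eps$ in $\Sigma(n)$, and colour $\bot$ otherwise. Put $G=G(0)$ and $H=G(N)$. Translations preserve edges, so $(G,H)$ is $NC$-twisted by~\eqref{eq:sat}. Thus $G\IM H$.

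Now substitute
\[
 Y_{e,\beta}:=X_{(e,0),(e,\beta)},\qquad Y_{\eps,\alpha}:=X_{(\eps,0),(\eps,\alpha)}.
\]
The variables $X_{vw}$ for which $v,w$ differ in colour are derivable in degree two. This gives (P3), because $(\eps,0)$ has colour $\eps$ in $G$. Together with the axioms $\sum_wX_{vw}-1$ for $v=(e,0)$ and $v=(\eps,0)$, it also gives (P1). The monomials (P2) are axioms of $\ISO(G,H)$, since $(\eps,0)$ and $(e,0)$ are adjacent in $G$, while $(\eps,\alpha)$ and $(e,\beta)$ are not adjacent in $H$. Theorem~\ref{thm:refute} completes the refutation.

(2) Number the colours $1,\dots,c$. To each of $G$ and $H$ add a path $h_1,\dots,h_c$ of new vertices, and join $h_i$ to all vertices of colour $i$. Attach two new leaves to $h_1$ and one new leaf to each other $h_i$, and forget the colours. Call the results $G'$ and $H'$. If we give the new vertices empty support, the pair is still $NC$-twisted, so $G'\IM H'$.

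The new leaves are the only vertices of degree one. The $h_i$ are their neighbours, and $h_1$ is the only one with two leaves. Following the path, we can define each $h_i$, and then each former colour class, by a formula with three variables that works in both graphs. By Lemma~\ref{lem:three}, we can derive $X_{vw}$ in degree three whenever $v\in\Omega$ and $w$ is new or had a different colour. The refutation from (1) now applies.

(3) Let $F$ be the disjoint union of $G'$ and $H'$, and let $u$ and $v$ be the copies of $h_1$ in these two components. On two disjoint copies of $E$, consider the group $\Gamma\times\Gamma$ and the twist $C^*$ with
\[
 C^*_{U_1\sqcup U_2}=C_{U_1}\times(-C)_{U_2}.
\]
The group is generated by $\{0,\pm1\}$-vectors, and $C^*$ is $12k$-local. The pair $(G'\sqcup H',\,H'\sqcup G')$ is $NC^*$-twisted. Apply Theorem~\ref{thm:game} with $\omega$ the vertex $h_1$ of the first component. This gives $(F,u)\IM(F,v)$.

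From $X_{uv}-1$ we derive in degree two all $X_{uw}$ with $w\ne v$ and all $X_{wv}$ with $w\ne u$. So we may assume that $u$ in the first copy of $F$ and $v$ in the second have a special colour. On a given finite graph, being connected to the vertex of that colour is expressible with three variables. By Lemma~\ref{lem:three}, we can derive $X_{ww'}$ for all $w,w'\in V(G')$. The formulas from (2) still define the former colours in $F$, so we can continue as in (2).
\end{proof}

\begin{rem}\label{rem:size}
The graphs have $2^{O(kN_k)}$ vertices. For fixed $p$, this is five-fold exponential in $O(k)$. We have not tried to optimise the bound.
\end{rem}

\section{Discussion: Linear Algebra and Proof Search}\label{sec:discussion}

Over the rationals, counting logic expresses refutability in bounded degree~\cite{GGPP}. It was natural to expect the same over $\F_p$, once counting is replaced by linear algebra over that field. We have shown that no choice of linear-algebraic operators over fields achieves this, already for degree two. Conversely, for a prime $\ell\ne p$, CFI graphs over $\F_\ell$ require linear degree over $\F_p$~\cite{GGPP}, although a fixed invertible-map test distinguishes them. So the invertible-map hierarchy and the polynomial calculus hierarchy over $\F_p$ are incomparable as isomorphism tests.

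The refutation in Section~\ref{sec:layers} indicates where the additional power comes from. At each layer it stores a space of long linear polynomials, multiplies them by new variables, and reduces the products to linear polynomials again. Each of these polynomials depends on a choice of zero in many orbits at once. Proof search may use such polynomials freely, since only their span matters. A fixed-point logic has to record its intermediate results as relations of bounded arity, and Theorem~\ref{thm:logic} shows that this is a real restriction.

Two questions remain. The first is quantitative. By Remark~\ref{rem:size}, the number of pebbles that our graphs require grows very slowly with their size. Can graphs with refutations of constant degree require polynomially many pebbles? The second concerns stronger operators. Our graphs can be distinguished by solving linear equations over the ring $\Z/q\Z$. We do not know whether fixed-point logic with solvability operators over all finite rings can express refutability in bounded degree over $\F_p$.

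\end{document}
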